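\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sU}{\mathcal U}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Higgs}{\operatorname{Higgs}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Generic Fibers of Parabolic Hitchin Maps via Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the parabolic BNR correspondence of Su, Wang and Wen: over any algebraically closed field, a generic fiber of the strongly parabolic Hitchin map is a Picard variety of the normalized spectral curve. A single induction splits a Higgs bundle along the branches of the spectral curve and determines its flag at the same time. The argument applies to families, so it identifies the fiber as a scheme.
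\end{abstract}

\maketitle

\section{Introduction}

The fibers of Hitchin's integrable system \cite{Hit} are described by spectral curves. By the correspondence of Beauville, Narasimhan and Ramanan \cite{BNR}, Higgs bundles with a given smooth spectral curve are the same as line bundles on that curve. For strongly parabolic Higgs bundles with partial flags, every spectral curve is singular. Su, Wang and Wen \cite{SWW} showed that a generic fiber then consists of the line bundles on the normalization. The purpose of this paper is to give a simpler proof of their theorem.

Let $X$ be a smooth connected projective curve of genus $g\geq2$ over an algebraically closed field $k$, let $D\subset X$ be a finite set, and let $r\geq 1$. A \emph{quasi-parabolic structure} $P$ assigns to each $x\in D$ positive integers $m^1(x),\dots,m^{\sigma_x}(x)$ with sum $r$. The corresponding flag variety $G/P_x$ has dimension $\binom r2-\sum_j\binom{m^j(x)}2$. A \emph{strongly parabolic Higgs bundle} of type $P$ is a vector bundle $E$ of rank $r$, with a flag of this type in each $E|_x$, and a map $\theta:E\to E\otimes\omega_X(D)$ whose residues send each term of a flag into the next smaller one.

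Fix a degree $d$ and generic weights, and let $\Higgs_P$ be the moduli space of stable objects. The characteristic polynomial defines the Hitchin map $h_P:\Higgs_P\to\sH_P$. A point $a\in\sH_P$ has a spectral curve $\pi:X_a\to X$, with normalization $\tilde\pi:\tilde X_a\to X$. The base $\sH_P$ and its subset $\sU$ of generic polynomials are recalled in Section \ref{sec:setting}. We prove the following form of \cite[Theorem 1.1 and \S4.3]{SWW} (see Theorem \ref{thm:global} and Lemma \ref{lem:dense}).

\begin{theorem}[Parabolic BNR Correspondence]\label{thm:main}
Let $a\in\sU$ and put
\[
\delta=(r^2-r)(g-1)+\sum_{x\in D}\dim(G/P_x)+d.
\]
Then $\tilde\pi_*$ gives an equivalence, valid in families,
\[
\left\{\begin{array}{c}\text{line bundles on }\tilde X_a\\ \text{of degree }\delta\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{strongly parabolic Higgs bundles of type $P$,}\\ \text{degree $d$ and characteristic polynomial $a$}\end{array}\right\},
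\]
and $h_P^{-1}(a)\cong\Pic^\delta(\tilde X_a)$ as schemes. The set $\sU$ contains a dense open subset of $\sH_P$, so the generic fibers of $h_P$ are connected.
\end{theorem}

There is no restriction on the characteristic or the rank. In particular we allow $r=2$ in characteristic $2$, which is excluded in \cite{SWW}.

The idea is as follows. Let $t$ be a coordinate at a marked point whose flag has $\sigma$ steps. Then $u=\theta^\sigma/t$ has no pole and preserves the flag. For $a\in\sU$, the value of $u$ at $t=0$ on a most ramified branch of $X_a$ differs from its value on every other branch. So the projector onto that branch is a polynomial in $u$, and it splits the bundle \emph{together with its flag}. The summand split off uses one dimension from each step of the flag. We delete the steps that have become empty, and repeat.

Several proofs precede this one. Over $\mathbb C$ the result goes back to Scheinost and Schottenloher \cite{SS}. The proof in \cite{SWW} factors the local characteristic polynomial as $\prod f_i$ by a toric resolution, and then takes three further steps. It shows that each $\ker f_1(\theta)\oplus\ker f_i(\theta)$ is saturated, obtains the full decomposition by an induction through quotients, and recovers the flag from the uniqueness of a $0$--$1$ matrix with given row and column sums. Shen \cite[Theorem 1.3 and \S2]{Shen} proves a version for families in characteristic $p>r$. He factors the polynomial by Hensel's lemma and deduces the uniqueness of the flag from the theory of Richardson orbits. Wang \cite{Wang} recovers the theorem from a result on parahoric Hitchin systems. Lee and Lee \cite{LL} prove a more general spectral correspondence on an iterated blow-up of a ruled surface, shortening the flag at each blow-up.

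In our proof, one induction on idempotents replaces the three steps of \cite{SWW}, and it works over any base ring. Hensel's lemma and a Vandermonde determinant give the normalization and the number $\delta$. No toric geometry, sheaves on blown-up surfaces or nilpotent orbits are needed.

The ingredients have precedents. Splitting a lattice chain by the characteristic polynomial of an operator such as $\theta^\sigma/t$ is the method of split strata of Bushnell and Kutzko \cite[\S2.3]{BuK}; see Bremer and Sage \cite[\S2]{BS} for connections. Cao \cite[\S3.4]{Cao} uses an auxiliary endomorphism to extend spectral sheaves to the normalization for three families on $\mathbb P^1$, in which all steps of each flag have the same size. The substitution $t=\lambda^\mu z$ used below is Newton's, and it appears as a blow-up chart in \cite[\S2.3]{SWW2}. The flag that we put on $\tilde\pi_*L$ is the Young diagram filtration of \cite{SWW}. Our contribution is the observation that repeated splitting proves the whole local theorem, for every flag type.

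Section \ref{sec:setting} fixes the notation and the genericity condition. Section \ref{sec:fibers} proves the correspondence, first locally and then globally. The Appendix shows that a general $a$ lies in $\sU$. We use no result of \cite{SWW}, and we do not revisit its separate study of the nilpotent cone and of the weakly parabolic case.

\section{Parabolic Higgs bundles and their spectral curves}\label{sec:setting}

When a point $x\in D$ is fixed, we drop it from the notation. We then choose a local coordinate $t$, put $\sO=k[[t]]$, and trivialize $\omega_X(D)$ near $x$ by $dt/t$.

\subsection{Families of strongly parabolic Higgs bundles}\label{sub:families}
We record a flag by its inverse image in the bundle. Thus a family over a $k$-scheme $S$ of finite type consists of a vector bundle $E$ of rank $r$ on $X\times S$, a map $\theta:E\to E\otimes\omega_X(D)$, and for each $x\in D$ a chain
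\[
E=E^0\supset E^1\supset\dots\supset E^\sigma=E(-x).
\]
We require that $E^{j-1}/E^j$ be locally free of rank $m^j$ on $\{x\}\times S$ and that $\theta E^{j-1}\subset E^j\otimes\omega_X(D)$.

To pass from families to the moduli space we use one standard fact: \emph{$\Higgs_P$ represents the \'etale sheafification of the functor of isomorphism classes of stable families of degree $d$.} This comes from Yokogawa's construction of $\Higgs_P$ as a quotient by a projective linear group \cite[Theorem 4.6]{Yo93}, \cite[Remark 5.1]{Yo95}. Stable objects have only scalar endomorphisms, so the action is free and the quotient map is a principal bundle \cite[Proposition 0.9]{GIT}.

\subsection{Partitions and the Hitchin base}
Fix $x\in D$ and put $n=\max_j m^j$. For $i\geq1$ and $0\leq j\leq\sigma$ define
\[
\mu_i=\#\{l: m^l\geq i\},\qquad \nu_{ij}=\#\{l\leq j: m^l\geq i\},\qquad s_i=\mu_1+\dots+\mu_i,\qquad s_0=0.
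\]
Then $\mu_1\geq\dots\geq\mu_n>0$ is the partition of $r$ conjugate to $(m^j)$, and $\mu_i=0$ for $i>n$. For $1\leq j\leq r$ let $\gamma_j=\min\{i:s_i\geq j\}$, so that $1\leq\gamma_j\leq j$. The \emph{parabolic Hitchin base} is the affine space
\[
\sH_P=\prod_{j=1}^rH^0(X,M_j),\qquad M_j=\omega_X(D)^{\otimes j}\Big(-\sum_{x\in D}\gamma_j(x)\,x\Big).
\]
We identify $a\in\sH_P$ with the polynomial $\lambda^r+a_1\lambda^{r-1}+\dots+a_r$.

The polynomial $\det(\lambda-\theta)$ always lies in $\sH_P$ \cite{BK}. To see this, write $\theta$ in a basis adapted to the flag, and take a principal $j\times j$ submatrix that uses $r_l$ vectors from the $l$-th block. Modulo $t$ it is strictly block triangular, so its corank modulo $t$ is at least $i=\max_l r_l$. Its determinant is therefore divisible by $t^i$, and $i\geq\gamma_j$ because $j\leq\sum_l\min(m^l,i)=s_i$.

\subsection{Spectral curves}
The curve $X_a$ is the zero scheme of $a$ in the total space of $\omega_X(D)$, where $\lambda$ is the tautological section. We have $\pi_*\sO_{X_a}=\bigoplus_{j=0}^{r-1}\omega_X(D)^{-j}$.

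Let $f\in\sO[\lambda]$ be the expansion of $a$ at $x$. The monomial $t^i\lambda^{r-j}$ can occur in $f$ only if $j\leq s_i$. Hence
\begin{equation}\label{eq:f}
f(t,\lambda)=\sum_{i\geq0}t^i\lambda^{r-s_i}\varphi_i(\lambda),\qquad \varphi_i\in k[\lambda],\quad\varphi_0=1.
\end{equation}
For each $\mu\in\{\mu_1,\dots,\mu_n\}$, write $\{i:\mu_i=\mu\}=\{p+1,\dots,q\}$ and put
\[
f_\mu(z)=\sum_{i=p}^q\varphi_i(0)\,z^{i-p}.
\]

\begin{definition}\label{def:generic}
Let $\sU$ be the set of $a\in\sH_P$ such that
\begin{enumerate}
\item[(a)] $X_a$ is integral, and smooth outside $\pi^{-1}(D)$;
\item[(b)] at every $x\in D$, each $f_\mu$ has $q-p$ distinct nonzero roots.
\end{enumerate}
\end{definition}

The part of $f$ on an edge of its Newton polygon is $t^p\lambda^{r-s_p}f_\mu(t/\lambda^\mu)$. So (a) and (b) are the genericity conditions of \cite[\S4.2]{SWW}. That paper also requires every $a_j$ to have order exactly $\gamma_j$ at $x$, which we do not need.

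\section{Generic fibers of the Hitchin map}\label{sec:fibers}

\subsection{The local correspondence}
Let $f\in\sO[\lambda]$ be monic of degree $r$, and put $A=\sO[\lambda]/(f)$. Suppose that $f(t,\lambda)=0$ has solutions $t=\tau_1,\dots,\tau_n$ in $k[[\lambda]]$ with
\begin{equation}\label{eq:tau}
\tau_i\equiv c_i\lambda^{\mu_i}\pmod{\lambda^{\mu_i+1}},\qquad c_i\in k^\times,\qquad\text{the pairs }(\mu_i,c_i)\text{ distinct.}
\end{equation}
Let $A_i$ be the ring $k[[\lambda]]$, made into an $\sO$-algebra by $t\mapsto\tau_i$. It has the $\sO$-basis $1,\lambda,\dots,\lambda^{\mu_i-1}$, so it is a quotient of $A$. Put $\tilde A=\prod_iA_i$, and let $e_i\in\tilde A$ be the idempotent of the $i$-th factor. We call $f$ \emph{split} if such $\tau_i$ exist and $A[1/t]\to\tilde A[1/t]$ is an isomorphism. Proposition \ref{prop:branches} shows that this holds for $a\in\sU$.

\begin{lemma}\label{lem:idem}
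Let $u=(u_1,\dots,u_n)\in\tilde A$. If $u_i(0)\neq u_h(0)$ for all $h\neq i$, then $e_i\in\sO[u]$.
\end{lemma}

\begin{proof}
Let $\chi_h\in\sO[T]$ be the characteristic polynomial of $u_h$ on $A_h$. Modulo $t$ it is $(T-u_h(0))^{\mu_h}$. So the resultant of $\chi_i$ and $\psi=\prod_{h\neq i}\chi_h$ is a unit, and $\xi\chi_i+\eta\psi=1$ for some $\xi,\eta\in\sO[T]$. By Cayley--Hamilton, $e_i=\eta(u)\psi(u)$.
\end{proof}

\begin{definition}
Let $R$ be a finitely generated $k$-algebra. A \emph{local strongly parabolic Higgs bundle} over $R$ is a free $R[[t]]$-module $V$ of rank $r$, with submodules
\[
V=V^0\supset V^1\supset\dots\supset V^\sigma=tV
\]
and an endomorphism $\theta$, such that $V^{j-1}/V^j$ is projective of rank $m^j$ over $R$ and $\theta V^{j-1}\subset V^j$.
\end{definition}

If $\theta$ has characteristic polynomial $f$, then each $V^j$ is an $A$-module, with $\lambda$ acting as $\theta$. If $f$ is split, then $\tilde A[1/t]=A[1/t]$ acts on $V[1/t]$, and in particular $\lambda$ is invertible there.

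\begin{theorem}[Local Correspondence]\label{thm:local}
Suppose that the characteristic polynomial of $\theta$ is a split polynomial $f\in\sO[\lambda]$. Then $V$ is an $\tilde A$-submodule of $V[1/t]$, and
\begin{equation}\label{eq:flag}
V^j=\bigoplus_{i=1}^n\lambda^{\nu_{ij}}e_iV\qquad(0\leq j\leq\sigma).
\end{equation}
\end{theorem}

\begin{proof}
Put $\eps_i=e_i+\dots+e_n$. We prove the following by induction on $i$:
\begin{equation}\label{eq:ind}
\eps_i\text{ preserves every }V^j,\text{ and }\eps_iV^{j-1}/\eps_iV^j\text{ has rank }\max(m^j-i+1,0).
\end{equation}
These quotients are direct summands of $V^{j-1}/V^j$, so they are projective over $R$. The case $i=1$ is the hypothesis. Assume \eqref{eq:ind} for some $i\leq n$, and write $\mu=\mu_i$ and $e=e_i$.

\smallskip
\emph{Splitting off a branch.}
The $j$-th step of the chain $\eps_iV^\bullet$ is zero unless $m^j\geq i$. Deleting the zero steps leaves a chain
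\[
W^0\supset W^1\supset\dots\supset W^\mu=tW^0,\qquad \lambda W^{l-1}\subset W^l,\qquad \eps_iV^j=W^{\nu_{ij}}.
\]
For $0\leq l\leq\mu$ we have
\[
\lambda^\mu W^l\subset\lambda^lW^\mu=t\lambda^lW^0\subset tW^l.
\]
So $u=\eps_i\lambda^\mu/t$ preserves every $V^j$. Since $\mu_h\leq\mu$ for $h\geq i$, the element $u$ lies in $\tilde A$. We have $u_h(0)=1/c_h$ if $h\geq i$ and $\mu_h=\mu$, and $u_h(0)=0$ otherwise. By \eqref{eq:tau} and Lemma \ref{lem:idem}, $e\in\sO[u]$. Hence $e$ preserves every $V^j$.

\smallskip
\emph{The flag on that branch.}
The module $eV=eW^0$ is a module over the quotient $A_i$ of $A$, so $eW^\mu=teV=\lambda^\mu eV$. Therefore
\[
\lambda^leV\subset eW^l\qquad\text{and}\qquad\lambda^{\mu-l}eW^l\subset\lambda^\mu eV.
\]
Cancelling $\lambda^{\mu-l}$ gives $eW^l=\lambda^leV$, that is,
\begin{equation}\label{eq:branch}
e_iV^j=\lambda^{\nu_{ij}}e_iV.
\end{equation}

\smallskip
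\emph{What remains.}
The direct summand $eV$ of $V$ has rank $\mu$ over $R[[t]]$. Indeed, this can be checked at the closed points of $\Spec R$, so take $R=k$. The polynomial $f$ is squarefree, because $A[1/t]$ is a product of fields. So $V[1/t]\cong A[1/t]$, and $eV[1/t]\cong A_i[1/t]$ has dimension $\mu$.

The $\mu$ quotients $\lambda^{l-1}eV/\lambda^leV$, for $1\leq l\leq\mu$, are isomorphic to one another. Their ranks add up to the rank $\mu$ of $eV/teV$, so each has rank one. By \eqref{eq:branch}, $eV^{j-1}/eV^j$ has rank $1$ if $m^j\geq i$ and rank $0$ otherwise. This gives \eqref{eq:ind} for $\eps_{i+1}=\eps_i-e$.

\smallskip
Thus every $e_i$ preserves every $V^j$, and so does $\tilde A=\sum_iAe_i$. Summing \eqref{eq:branch} over $i$ gives \eqref{eq:flag}.
\end{proof}

\subsection{Branches and normalization of spectral curves}

\begin{proposition}\label{prop:branches}
Let $f$ be the expansion of $a\in\sU$ at $x\in D$. Then $f$ is split, $A\subset\tilde A$, and $\dim_k\tilde A/A=\sum_j\binom{m^j}2$.
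\end{proposition}

\begin{proof}
Fix $\mu,p,q$ as in the definition of $f_\mu$, and substitute $t=\lambda^\mu z$ in \eqref{eq:f}. The $i$-th term becomes $z^i\lambda^{w_i}\varphi_i(\lambda)$, where $w_i=i\mu+r-s_i$. Since $w_i-w_{i-1}=\mu-\mu_i$, the exponent $w_i$ tends to infinity and is minimal exactly for $p\leq i\leq q$. So in $k[z][[\lambda]]$ we have
\[
\lambda^{-w_p}f(\lambda^\mu z,\lambda)\equiv z^pf_\mu(z)\pmod\lambda.
\]
The right side has $q-p$ simple nonzero roots. By Hensel's lemma they lift to roots $z_{p+1},\dots,z_q\in k[[\lambda]]$ of the left side. Put $\tau_i=\lambda^\mu z_i$. As $\mu$ varies, we obtain $n$ solutions that satisfy \eqref{eq:tau}.

Dividing successively by the $t-\tau_i$ gives $f=v\prod_i(t-\tau_i)$ in $k[[t,\lambda]]$. Both $f(0,\lambda)=\lambda^r$ and $\prod_i\tau_i$ have order $r$, so $v$ is a unit. By Weierstrass division,
\[
A=k[[t,\lambda]]/(f)=k[[\lambda]][t]\Big/\Big(\prod_i(t-\tau_i)\Big).
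\]
In the $k[[\lambda]]$-basis $1,t,\dots,t^{n-1}$, the map $A\to\tilde A=k[[\lambda]]^n$ is the Vandermonde matrix of the $\tau_i$. For $h<i$, the difference $\tau_i-\tau_h$ has order $\mu_i$ by \eqref{eq:tau}. So the map is injective, and its cokernel has dimension
\[
\sum_i(i-1)\mu_i=\sum_j\sum_{i=1}^{m^j}(i-1)=\sum_j\binom{m^j}2.
\]
In particular a power of $t$ kills the cokernel, so $f$ is split.
\end{proof}

\begin{corollary}\label{cor:norm}
Let $a\in\sU$. Over $x\in D$ the curve $\tilde X_a$ has $n$ points $y_1,\dots,y_n$, with $\tilde\pi^*x=\sum_i\mu_iy_i$, and $\lambda$ is a uniformizer at each of them. A line bundle $L$ on $\tilde X_a$ has degree $\delta$ if and only if $\tilde\pi_*L$ has degree $d$.
\end{corollary}

\begin{proof}
Both $\tilde A$ and the completed stalk of $\tilde\pi_*\sO_{\tilde X_a}$ at $x$ are products of discrete valuation rings that are finite over $A$ and agree with $A$ after inverting $t$. So both are the integral closure of $A$ in $A[1/t]$. This proves the first assertion. It also gives
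\[
\deg\tilde\pi_*\sO_{\tilde X_a}=-\binom r2(2g-2+\deg D)+\sum_{x\in D}\sum_j\binom{m^j(x)}2=d-\delta.
\]
By Riemann--Roch, $\deg\tilde\pi_*L=\deg L+\deg\tilde\pi_*\sO_{\tilde X_a}$.
\end{proof}

\subsection{The global correspondence}
For $x\in D$ and $0\leq j\leq\sigma$, define a divisor on $\tilde X_a$ by
\[
\Delta_j=\sum_{l=1}^j(y_1+\dots+y_{m^l})=\sum_{i=1}^n\nu_{ij}\,y_i.
\]
If $\mu_h=\mu_i$ then $\nu_{hj}=\nu_{ij}$. So $\Delta_j$ does not depend on how points of equal ramification index are numbered. We keep the notation $\tilde\pi$ and $\Delta_j$ after base change to $S$.

\begin{theorem}\label{thm:global}
Let $a\in\sU$ and let $S$ be a $k$-scheme of finite type. The rule
\[
L\longmapsto\big(E=\tilde\pi_*L,\quad E^j=\tilde\pi_*(L(-\Delta_j)),\quad\theta=\tilde\pi_*\lambda\big)
\]
is an equivalence, compatible with base change, from line bundles on $\tilde X_a\times S$ of degree $\delta$ on the fibers to families over $S$ of strongly parabolic Higgs bundles of type $P$, degree $d$ and characteristic polynomial $a$. All these Higgs bundles are stable, and $h_P^{-1}(a)\cong\Pic^\delta(\tilde X_a)$ as schemes.
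\end{theorem}

\begin{proof}
The degrees match by Corollary \ref{cor:norm}. The rule commutes with base change because $\tilde\pi$ is affine.

Let $L$ be a line bundle. Since $\tilde\pi$ is finite and flat, $E$ is a vector bundle of rank $r$, locally isomorphic to $\tilde\pi_*\sO_{\tilde X_a\times S}$ with its action of $\lambda$. So $\theta$ has characteristic polynomial $a$, as one sees over $X\setminus D$, where $\tilde X_a=X_a$. We have $\Delta_\sigma=\tilde\pi^*x$, so $E^\sigma=E(-x)$. The divisor $\Delta_j-\Delta_{j-1}$ consists of $m^j$ distinct points at which $\lambda$ vanishes. So $E^{j-1}/E^j$ is locally free of rank $m^j$ over $S$ and is killed by $\theta$. Thus the rule is well defined.

It is fully faithful. Indeed, a map $\tilde\pi_*L\to\tilde\pi_*L'$ that commutes with the Higgs fields is $\tilde\pi_*\sO_{\tilde X_a}$-linear away from $D$, hence everywhere. So it comes from a unique map $L\to L'$.

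Now let $(E,E^\bullet,\theta)$ be any family with characteristic polynomial $a$. By Cayley--Hamilton, $\pi_*\sO_{X_a}$ acts on $E$, so $\tilde\pi_*\sO_{\tilde X_a}$ acts away from $D$. Near $x\in D$, a section of the latter algebra has the form $b(\lambda)/t^N$, where $b$ is a polynomial with regular coefficients. It preserves $E$ if and only if $b(\theta)$ kills $E/t^NE$. This can be checked locally on $S$ and after completing along $\{x\}\times S$, where it holds by Proposition \ref{prop:branches} and Theorem \ref{thm:local}.

Hence $E=\tilde\pi_*L$ for a coherent sheaf $L$ on $\tilde X_a\times S$, flat over $S$. Over each closed point of $S$, it is torsion free of rank one on the smooth connected curve $\tilde X_a$, and so invertible. Therefore $L$ is a line bundle. Formula \eqref{eq:flag} says that $E^j=\tilde\pi_*(L(-\Delta_j))$. This proves the equivalence.

Finally, $a$ is irreducible over $k(X)$. So a Higgs bundle with characteristic polynomial $a$ has no nonzero proper $\theta$-invariant subbundle, and it is stable for all weights. By Subsection \ref{sub:families}, the schemes $h_P^{-1}(a)$ and $\Pic^\delta(\tilde X_a)$ represent the \'etale sheafifications of isomorphic functors, so they are isomorphic.
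\end{proof}

\section{Appendix}

Since $\Pic^\delta(\tilde X_a)$ is connected, the following Bertini argument completes the proof of Theorem \ref{thm:main}. Compare \cite[\S3]{BNR} and \cite[Appendix]{SWW}.

\begin{lemma}\label{lem:dense}
The set $\sU$ contains a dense open subset of $\sH_P$.
\end{lemma}

\begin{proof}
As $\sH_P$ is irreducible, we may treat the conditions of Definition \ref{def:generic} one at a time. Every $M_j$ contains $\omega_X^j$ and is globally generated, because $M_1=\omega_X$ and $\deg M_j\geq2g$ for $j\geq2$.

\emph{Condition} (b). For $1\leq i\leq n$, the number $\varphi_i(0)$ is the value at $x$ of $a_{s_i}$ as a section of $M_{s_i}$. So the linear map $a\mapsto(\varphi_1(0),\dots,\varphi_n(0))$ is onto $k^n$. For each $\mu$, the condition on $f_\mu$ defines a nonempty open subset of $k^n$.

Condition (a) is automatic for $r=1$, so let $r\geq2$. By Serre duality, $H^0(X,\omega_X^r)\to\omega_X^r|_{2x'}$ is onto for every $x'\in X$ outside the set
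\[
Z=\{x'\in X:\sO_X(2x')\cong\omega_X^{r-1}\}.
\]
This set is finite, because $X$ embeds in $\Pic^1(X)$ and $\Pic^0(X)$ has finite $2$-torsion.

\emph{Smoothness.} Let $y$ be a point of the total space of $\omega_X(D)$ over $x'\notin D$. It is a singular point of $X_a$ exactly when the equation $a$ vanishes in the three-dimensional space $\sO_y/\mathfrak m_y^2$. This is a system of affine linear equations on $\sH_P$. Varying the terms $a_{r-1}\lambda+a_r$ shows that its rank is $3$ if $x'\notin Z$, and at least $2$ if $x'\in Z$. The points $y$ of these two kinds form sets of dimension $2$ and at most $1$. So the pairs $(a,y)$ with $y$ a singular point of $X_a$ form a set of dimension less than $\dim\sH_P$, which cannot dominate $\sH_P$.

\emph{Integrality.} The same count on $X$ shows that a general $a_r\in H^0(X,\omega_X^r)$ has only simple zeros, none of them in $D$. The polynomial $\lambda^r+a_r$ is Eisenstein at such a zero, so its spectral curve is integral. In a proper flat family of finite presentation, the locus of geometrically integral fibers is open \cite[Th\'eor\`eme 12.2.4]{EGA}. So $X_a$ is integral for general $a$.
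\end{proof}

\end{document}
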